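\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Pt}{\widetilde{\mathbb{P}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{On the Range of Consistency and the Error Exponent\\ of the Crossmatch Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
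\maketitle

\begin{abstract}
The crossmatch test of \citet{R05} is known to be consistent for densities on $\bbR^d$ when the sample sizes $m \le n$ are comparable.
We find the necessary and sufficient condition for consistency against all pairs of distributions: it is $m/\sqrt n \to \infty$ in any finite-dimensional normed space, and $\liminf m/n > 0$ in any infinite-dimensional separable Banach space.
Throughout that range, we compute the exact exponential rate of the probability of a type~II error.
\end{abstract}

\section{Introduction} \label{sec:intro}

Many nonparametric tests for comparing two samples $X_1, \dots, X_m$ and $Y_1, \dots, Y_n$ link nearby points of the pooled sample and reject when few links join an $X$ to a $Y$.
The runs test of \citet{WW40} is of this type, and so are the tests based on the minimum spanning tree \citep{FR79} and on nearest neighbors \citep{S86}.
In the crossmatch test of \citet{R05}, the pooled observations $Z_1, \dots, Z_t$, where $t = m+n$, are arranged into a set $\cG$ of $\lfloor t/2 \rfloor$ disjoint pairs that minimizes
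\begin{equation} \label{matching}
\sum_{\{i,j\} \in \cG} \|Z_i - Z_j\|.
\end{equation}
The null distribution of the number of mixed pairs depends only on $m$ and $n$, so the test is exact whatever the two sample sizes are.

Its power is understood in less generality.
Building on \citet{HP99}, \citet{AP16} showed that the normalized statistic converges almost surely, and deduced that the test is consistent, for Lebesgue densities on $\bbR^d$ and $m/t \to p \in (0,1)$.
In the same regime, \citet{MAZB22} extended this to several samples and proved a conditionally centered central limit theorem, \citet{SOH18} used the statistic to estimate a divergence, and \citet{B19} showed that the test has zero Pitman efficiency.
Unequal sample sizes are known to cost edge-count tests some power \citep{CCS18}, and \citet{A26} study the asymptotic normality of edge counts under an independent random labeling in which one label is rare.
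We know of no result on the power of the crossmatch test when $m/t \to 0$, which is the situation of a small sample compared with a large reference sample.
Nor do we know of a result, in any regime, on the exact rate at which the power tends to one.

Here we answer both questions. Say $m \le n$.
We show (Theorem~\ref{thm:iff}) that the test is consistent against every pair of distinct Borel distributions $P, Q$ on a separable Banach space if and only if
\[
m/\sqrt n \to \infty \quad \text{in finite dimension}, \qquad\quad
\liminf m/n > 0 \quad \text{in infinite dimension}.
\]
We also strengthen the almost sure limit of \citet{AP16} to a large deviation principle with an explicit rate function, for all the optimal and greedy matchings that they consider.
This gives the exact exponent of the probability $\beta$ of a type~II error (Corollary~\ref{cor:exponent}).
For example, on $\bbR^d$ with $\sqrt n \ll m \ll n$,
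\[
-\frac{2n}{m^2} \log \beta \to \kappa_0 - 1 - \log \kappa_0, \qquad \kappa_0 = \int \Big(\frac{{\rm d}P}{{\rm d}Q}\Big)^2 {\rm d}Q,
\]
and the limit is infinite if the integral diverges or if $P \not\ll Q$.

The hardest case is $m \ll n$ and $P \not\ll Q$.
The $X$'s in a $Q$-null set may then be far outnumbered by the $Y$'s close to that set, and in infinite dimension this can drive the power to zero.
In finite dimension we need to show that, with high probability, many close pairs of $X$'s are matched, although we have no control on how far the effect of one point on $\cG$ can spread.
We do so by a dimension count over the field with two elements (Proposition~\ref{prp:count}).

\section{Setting} \label{sec:setting}

Let $(\cX, \|\cdot\|)$ be a nonzero separable real Banach space.
The observations are independent, the $X$'s with distribution $P$ and the $Y$'s with distribution $Q$.
These are arbitrary Borel probability measures on $\cX$, and the null hypothesis is $P = Q$.
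We write $f$ and $g$ for their densities with respect to $P+Q$, which is also the measure in any integral where none is shown.
The sample sizes $1 \le m \le n$ are functions of $t = m+n$, which tends to infinity along some set of integers.

A \emph{matching} of $t$ points is a set of $\lfloor t/2 \rfloor$ disjoint pairs of them, and a \emph{matching rule} assigns a matching, measurably, to each finite list of points of $\cX$.
The rule is applied to the pooled sample listed in uniformly random order, so that ties are broken without regard to the labels. We call the result $\cG$.
As in \citet{AP16}, let $\chi$ be twice the number of pairs made of an $X$ and a $Y$.
It is more convenient to work with the number $A$ of pairs made of two $X$'s. We have
\begin{equation} \label{chiA}
\chi = 2(m - 2A - \iota),
\end{equation}
where $\iota = 1$ if an $X$ is left unmatched and $\iota = 0$ otherwise.
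The scale of $A$ is
\[
\tau = \frac{m^2}{2t}.
\]

Under the null hypothesis, the positions of the $X$'s in the list form a uniformly random $m$-subset, independent of $\cG$.
The null distribution $\P_0$ of $(A, \chi)$ therefore depends only on $(m,n)$.
We fix a level $\alpha \in (0,1)$. The test rejects when the observed value $x$ of $\chi$ satisfies $\P_0(\chi \le x) \le \alpha$, and $\beta$ is the probability that it does not reject.
The \emph{crossmatch test} is the one based on a rule that minimizes \eqref{matching}.

Our limit theorems are stated in the regime
\begin{equation} \label{regime}
m/t \to p \in [0, 1/2], \qquad \liminf \tau > 0,
\end{equation}
and we put $q = 1-p$.

\section{Exponential moments for general matchings} \label{sec:general}

We call a matching rule \emph{local} if, for each compact $K \subset \cX$ and each $\delta > 0$, the number of pairs with both points in $K$ and length above $\delta$ is bounded by a constant that does not depend on the input.
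Optimal and greedy matchings are local, as we verify in Section~\ref{sec:local}.
Define
\[
\kappa_p = \int \frac{f^2}{pf + qg},
\]
so that $\kappa_0 = \infty$ when $P \not\ll Q$.
By the Cauchy--Schwarz inequality, $\kappa_p \ge 1$, with equality only if $P = Q$.
For $p > 0$, define
\[
\Lambda_p(\theta) = \frac{2}{p^2} \min_{s \in \bbR} \big\{\Psi(\theta, s) - ps\big\}, \qquad
\Psi(\theta, s) = \log \int \sqrt{q^2 g^2 + 2 e^s pq fg + e^{2s + \theta} p^2 f^2}.
\]
The function $\Psi$ is smooth, and the minimum is attained because $|\Psi(\theta,s) - \log(q + pe^s)| \le |\theta|/2$.
For $p = 0$, define
\[
\Lambda_0(\theta) = \kappa_0 (e^\theta - 1),
\]
with the convention $\infty \cdot 0 = 0$.

\begin{thm} \label{thm:main}
Consider a local matching rule in the regime \eqref{regime}. If $p > 0$ or $P \ll Q$, then
\begin{equation} \label{cgf}
\frac1\tau \log \E e^{\theta A} \to \Lambda_p(\theta), \quad \text{for all } \theta \in \bbR.
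\end{equation}
\end{thm}

Locality is used only through the following lemma.

\begin{lem} \label{lem:lusin}
Let $Z_1, \dots, Z_t$ be independent, with distributions bounded above by one finite measure $\mu_0$ that does not depend on $t$, and let $\cG$ come from a local rule.
For a Borel function $u : \cX \to [0,1]$, put $D_u = \sum_{\{i,j\} \in \cG} |u(Z_i) - u(Z_j)|$.
Then $\log \E e^{s D_u} = o(t)$ for each $s > 0$.
\end{lem}

\begin{proof}
Fix $\eps > 0$. By Lusin's theorem there is a compact $K$ with $\mu_0(K^c) \le \eps$ such that the restriction of $u$ to $K$ is continuous.
Choose $\delta>0$ so that $|u(z) - u(z')| \le \eps$ when $z, z' \in K$ and $\|z - z'\| \le \delta$.
By locality, $D_u \le \eps t + C + \#\{i : Z_i \notin K\}$ for a constant $C$.
Hence $\log \E e^{sD_u} \le s \eps t + sC + \eps e^s t$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Comparable sample sizes}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $p > 0$]
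Let $\mu = pP + qQ$ and $\eta = pf/(pf+qg)$.
Like \citet{HP99}, we pass to a model in which the labels are independent given the locations.
Under $\P^*$, let $(Z_i, L_i)$, $i \le t$, be IID, with $Z_i \sim \mu$ and $L_i$ Bernoulli with parameter $\eta(Z_i)$ given $Z_i$.
The points with label 1 play the role of the $X$'s, and $M$ is their number.
Conditioning on $M = m$ gives back the original model, and $\P^*(M = m) = e^{-o(t)}$.

Fix $\theta$ and $s$, and let
\[
\psi(a,b) = (1-a)(1-b) + e^s \big(a(1-b) + b(1-a)\big) + e^{2s+\theta} ab.
\]
Given $\bZ = (Z_1, \dots, Z_t)$, the expectation of $e^{\theta A + sM}$ is the product of $\psi(\eta(Z_i), \eta(Z_j))$ over $\{i,j\} \in \cG$, times a factor between $1$ and $e^s$ if $t$ is odd.
Since $\log \psi$ is Lipschitz on $[0,1]^2$,
\[
\E^*[e^{\theta A + sM} \mid \bZ] = e^R \prod_{i=1}^t \psi(\eta(Z_i), \eta(Z_i))^{1/2}, \qquad |R| \le C(1 + D_\eta).
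\]
Let $\nu$ be the probability measure with density $e^{-\Psi(\theta,s)} \psi(\eta,\eta)^{1/2}$ with respect to $\mu$, and let $\E_\nu$ refer to an IID sample from $\nu$.
By Lemma~\ref{lem:lusin} and Jensen's inequality, $\log \E_\nu e^{rR} = o(t)$ for each $r \in \bbR$. Therefore
\begin{equation} \label{joint}
\log \E^* e^{\theta A + sM} = t \Psi(\theta, s) + \log \E_\nu e^R = t\Psi(\theta,s) + o(t).
\end{equation}
Let $\Pt$ be the probability measure whose density with respect to $\P^*$ is proportional to $e^{\theta A + sM}$. Then
\[
\E e^{\theta A} = \E^*[e^{\theta A} \mid M = m] = \exp\big\{ t (\Psi(\theta,s) - ps) + o(t) \big\} \, \Pt(M = m).
\]
Now take for $s$ a minimizer in the definition of $\Lambda_p(\theta)$.
As $\tau \sim p^2 t/2$, it is enough to show that $\Pt(M = m) = e^{-o(t)}$.

We do this when $P$ and $Q$ are not mutually singular.
By \eqref{joint}, $t^{-1} \log \int e^{rM} {\rm d}\Pt$ converges to $\Psi(\theta, s+r) - \Psi(\theta,s)$, which is $pr + o(r)$ as $r \to 0$ by the choice of $s$.
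Chernoff's bound then gives $M/t \to p$ in $\Pt$-probability.
Choose $\gamma > 0$ such that $G = \{\gamma \le \eta \le 1-\gamma\}$ has $\nu(G) > 0$.
Under $\Pt$, the vector $\bZ$ has density $e^R/\E_\nu e^R$ with respect to $\nu^{\otimes t}$, and this density has $L^2$ norm $e^{o(t)}$.
By the Cauchy--Schwarz and Hoeffding inequalities, $G$ contains at least $\nu(G) t/2$ points with $\Pt$-probability tending to one.

Switching the label of one point in $G$ changes the $\Pt$-probability of the label vector, given $\bZ$, by a factor in $[1/C', C']$, for a constant $C' \ge 1$.
So each such label takes either value with probability at least $1/(1+C')$, given $\bZ$ and the other labels.
Consequently there is $c \in (0,1/2)$ such that, for each $\eps \in (0,c)$, the following event has $\Pt$-probability tending to one: $|M - m| \le \eps t$, and $G$ contains at least $ct$ points of each label.
On this event we can reach $M = m$ by switching at most $\eps t$ labels in $G$.
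Each label vector is reached in this way from at most $\sum_{j \le \eps t} \binom tj$ label vectors, so
\[
\Pt(M = m) \ge (1 - o(1)) \, (C')^{-\eps t} \Big/ \sum_{j \le \eps t} \binom tj.
\]
Letting $\eps \to 0$ gives $\Pt(M=m) = e^{-o(t)}$.

If $P$ and $Q$ are mutually singular, we argue directly in the original model.
There $\chi = 2D_\eta$ almost surely, so \eqref{chiA} and Lemma~\ref{lem:lusin} give $\log \E e^{\theta A} = \theta m/2 + o(t)$.
This is \eqref{cgf}, because $\Psi(\theta,s) = \log(q + pe^{s + \theta/2})$ and hence $\Lambda_p(\theta) = \theta/p$.
\end{proof}

\subsection{A vanishing proportion of $X$'s}

Here $p = 0$ and $P \ll Q$. Let $h = {\rm d}P/{\rm d}Q$, and let $\|\cdot\|_2$ be the norm of $L^2(Q)$, so that $\kappa_0 = \|h\|_2^2$.
The next bound holds for every matching rule and all $m \le n$.

\begin{lem} \label{lem:schur}
Let $B, B'$ be Borel sets on which $h$ is square integrable, and let $A(B,B')$ be the number of pairs in $\cG$ made of an $X$ in $B$ and an $X$ in $B'$. For $\theta \ge 0$,
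\[
\log \E e^{\theta A(B,B')} \le 4 \tau (e^\theta - 1) \|h \bbI_B\|_2 \|h \bbI_{B'}\|_2.
\]
\end{lem}

\begin{proof}
Let $1 \le k \le m/2$. Let $\pi(\bx, \bx')$ be the probability that $X_i$ is matched with $X_{k+i}$ for all $i \le k$, when $(X_1, \dots, X_k)$ is set to $\bx$ and $(X_{k+1}, \dots, X_{2k})$ is set to $\bx'$.
If $\bx'$ is drawn from $Q^{\otimes k}$, its entries and the $Y$'s are $n+k$ exchangeable points, and all ordered $k$-tuples of these are equally likely to be the partners of $\bx$.
Thus $\int \pi(\bx, \bx') Q^{\otimes k}({\rm d}\bx') \le n^{-k}$, and likewise with the roles of $\bx$ and $\bx'$ exchanged.
By the Cauchy--Schwarz inequality,
\[
\E \binom{A(B,B')}{k} \le \frac{m^{2k}}{k!} \int \pi(\bx,\bx') \prod_{i=1}^k (h\bbI_B)(x_i) \, (h \bbI_{B'})(x_i') \, {\rm d}Q^{\otimes 2k}
\le \frac1{k!} \Big( \frac{m^2}{n} \|h\bbI_B\|_2 \|h\bbI_{B'}\|_2 \Big)^k.
\]
Multiply by $(e^\theta - 1)^k$, sum over $k$, and use $m^2/n \le 4\tau$.
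\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $p = 0$]
Let $h_b = h \bbI\{h \le b\}$, with $b$ large enough that $w = \int h_b \, {\rm d}Q > 0$.
Let $A_b$ be the number of pairs made of two $X$'s in $\{h \le b\}$. We first show that
\begin{equation} \label{trunc}
\frac1\tau \log \E e^{\theta A_b} \to \|h_b\|_2^2 \, (e^\theta - 1), \quad \text{for all } \theta \in \bbR.
\end{equation}
Call an event negligible if its probability is $O(e^{-cm})$ for some $c > 0$.

Put $u = h_b/b$. Mark each $X$ in $\{h \le b\}$, and mark each $Y_j$ independently with probability $u(Y_j)$.
Let $m'$, $t'$ and $k'$ be the numbers of marked $X$'s, of marked points, and of pairs with both points marked.
For any fixed tolerance, the ratios
\[
\frac{m'}{wm}, \qquad \frac{t'}{wt/b}, \qquad \frac{k'}{\|u\|_2^2 \, t/2}
\]
are within that tolerance of 1 outside a negligible event.
For the first two this is Hoeffding's inequality, since $m = o(t)$.
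For the third, at most $m$ pairs contain an $X$.
Given the sample and $\cG$, the number of doubly marked pairs of $Y$'s is a sum of independent indicators, and its mean is within $m + 1 + D_u$ of $\frac12 \sum_j u(Y_j)^2$.
Hoeffding's inequality and Lemma~\ref{lem:lusin} then apply.

A marked observation has density $h_b/w$ with respect to $Q$, whichever sample it belongs to.
So, given the unlabeled list of points, $\cG$, the marks and $m'$, the marked $X$'s form a uniformly random $m'$-subset of the marked points.
We generate this subset by giving the marked points IID uniform scores in $[0,1]$ and taking the $m'$ smallest.
Fix $\eps \in (0,1)$, and let $\rho_\pm = (1 \pm \eps) bm/t$ and $k_\pm = \lfloor (1 \pm \eps) \|u\|_2^2 \, t/2 \rfloor$.
By Chernoff's bound, outside a negligible event the subset contains every point with score below $\rho_-$ and none with score above $\rho_+$, and $k_- \le k' \le k_+$.
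We can therefore couple $A_b$ with variables $B_\pm \sim \Bin(k_\pm, \rho_\pm^2)$ so that $B_- \le A_b \le B_+$ outside a negligible event. Since $\rho_\pm \to 0$,
\[
\frac1\tau \log \E e^{\theta B_\pm} \to (1 \pm \eps)^3 \|h_b\|_2^2 \, (e^\theta - 1).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:schur}, the negligible event contributes at most $e^{O(\tau) - cm/2}$ to $\E e^{\theta A_b}$ and to $\E e^{\theta B_\pm}$.
This is $o(\E e^{\theta B_\pm})$ because $m/\tau \to \infty$.
Letting $\eps \to 0$ proves \eqref{trunc}.

If $\kappa_0 = \infty$, then \eqref{cgf} follows from $A \ge A_b$ on letting $b \to \infty$.
Otherwise, let $A' = A - A_b = A(\{h > b\}, \cX)$. For conjugate exponents $r, r' > 1$, H\"older's inequality gives
\[
\E e^{\theta A} \le \big(\E e^{r \theta A_b}\big)^{1/r} \big(\E e^{r' |\theta| A'}\big)^{1/r'}, \qquad
\E e^{\theta A_b/r} \le \big(\E e^{\theta A}\big)^{1/r} \big(\E e^{r' |\theta| A'}\big)^{1/r'}.
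\]
By Lemma~\ref{lem:schur}, $\tau^{-1} \log \E e^{r'|\theta| A'} \to 0$ as $b \to \infty$, uniformly in $t$.
We obtain \eqref{cgf} from \eqref{trunc} by letting $t \to \infty$, then $b \to \infty$, then $r \to 1$.
\end{proof}

\section{Exponential moments for optimal and greedy matchings} \label{sec:matchings}

\subsection{Locality} \label{sec:local}

Let $\lambda : [0,\infty) \to [0,\infty)$ be non-decreasing, positive on $(0,\infty)$, and such that $\lambda(b) \to 0$ as $b \to 0$.
A rule is \emph{$\lambda$-optimal} if it minimizes $\sum_{\{i,j\} \in \cG} \lambda(\|Z_i - Z_j\|)$, and \emph{greedy} if it repeatedly pairs two closest points among those still unmatched.
This covers all the matchings in \citet{AP16}.
The exchange argument below is a standard one; compare \citet{SS95}.

\begin{prp} \label{prp:local}
All $\lambda$-optimal rules and all greedy rules are local.
\end{prp}

\begin{proof}
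Fix $K$ and $\delta$, and call a pair long if it lies in $K$ and has length above $\delta$.
Partition $K$ into finitely many sets of diameter at most $\gamma$, where $\lambda(\gamma) < \lambda(\delta)$.
If two long pairs joined the same two sets, re-pairing the four points within these sets would lower the cost. This bounds the number of long pairs of a $\lambda$-optimal rule.
When a greedy rule selects its first long pair, the points not yet matched are more than $\delta$ apart, and only boundedly many of them can lie in $K$.
\end{proof}

\subsection{Alternatives with a singular part} \label{sec:singular}

For the crossmatch statistic in finite dimension, Theorem~\ref{thm:main} holds with no condition on $P$ and $Q$.

\begin{thm} \label{thm:singular}
Suppose that $\dim \cX < \infty$ and that $\cG$ minimizes \eqref{matching}. In the regime \eqref{regime}, the limit \eqref{cgf} holds for all $P$ and $Q$.
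\end{thm}

The idea of the proof is as follows. If two nearby $X$'s are both matched with $Y$'s, then adding or deleting two $Y$'s, taken from a short list of candidates, shortens the optimal matching.
Such changes can be made at many places at once, and few configurations allow them at nearly all places.
Proposition~\ref{prp:cells} provides the lists and Proposition~\ref{prp:count} does the counting.

Partition $\cX \setminus \{0\}$ into finitely many Borel cones, say $N-1$ of them, such that unit vectors in the same cone are within $1/4$ of each other.
If $v, v'$ are in the same cone and $\|v'\| \le \|v\|$, the triangle inequality through $\|v'\| v/\|v\|$ gives
\begin{equation} \label{cone}
\|v - v'\| \le \|v\| - \tfrac34 \|v'\|.
\end{equation}
Let $S \subset \cX$ be finite and nonempty. We say that a Borel set $C \subset \cX$ is a \emph{cell} for $S$ if there is $S_C \subset S$, with $1 \le |S_C| \le N$, such that
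\begin{equation} \label{cell}
\|x - x'\| + \dist(y, S_C) + \dist(y', S_C) < \|x - y\| + \|x' - y'\|, \quad \text{for all } x, x' \in C, \ y, y' \in S.
\end{equation}
A Borel subset of a cell is a cell. We write $B(x,r)$ for a closed ball and $K^\delta$ for the closed $\delta$-neighborhood of $K$.

\begin{prp} \label{prp:cells}
For $K$ compact and $\delta > 0$, the set $K \setminus S$ can be partitioned into at most $C_1 |S \cap K^\delta| + C_2$ cells, where $C_1$ depends only on $\cX$, and $C_2$ only on $\cX$, $K$ and $\delta$.
\end{prp}

The construction is modeled on linear-size approximate Voronoi diagrams \citep{AM02}. It uses nearest points in cones, as in \citet{Y82}, and the farthest-point ordering of \citet{G85}.

\begin{proof}
\emph{Two kinds of cells.}
Let $\Gamma \subset S$ and $z \in \cX$ be such that $\rho = \dist(z, S \setminus \Gamma) \in (0, \infty]$.
Let $\cN$ consist of one point of $S \setminus \Gamma$ nearest to $z$ in each cone with apex $z$ that meets $S \setminus \Gamma$. By \eqref{cone},
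\begin{equation} \label{far}
\|x - y\| - \dist(y, \cN) \ge \tfrac34 \rho - \|x - z\| > \|x - z\|, \quad \text{if } y \in S \setminus \Gamma \text{ and } \|x - z\| \le \rho/4.
\end{equation}
Write $r(z) = \dist(z,S)$. Taking $\Gamma = \emptyset$ and $S_C = \cN$ shows that $B(z, r(z)/4)$ is a cell for each $z \notin S$. These are the cells of the first kind.

Call a nonempty $\Gamma \subset S$ a cluster if $\dist(\Gamma, S \setminus \Gamma) > \diam \Gamma$, and fix a point $z = z_\Gamma$ in each cluster.
Let $C$ be the set of points $x \ne z$ in one cone with apex $z$ such that $4 \diam \Gamma \le \|x - z\| \le \rho/4$, and let $S_C = \cN \cup \{z\}$.
For $x \in C$ and $y \in S$ we have
\[
\|x - y\| - \dist(y, S_C) \ge \|x - z\| - 2 \diam \Gamma,
\]
by \eqref{far} if $y \notin \Gamma$ and by the triangle inequality if $y \in \Gamma$.
Moreover, for $x, x' \in C$, \eqref{cone} gives
\[
\|x - z\| + \|x' - z\| - 4 \diam \Gamma \ge \max(\|x - z\|, \|x' - z\|) > \|x - x'\|.
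\]
So \eqref{cell} holds. These are the cells of the second kind.
If two clusters meet, one of smaller or equal diameter is contained in the other.
Hence at most $2|S \cap K^\delta|$ clusters are contained in $K^\delta$, and they give at most $2N|S \cap K^\delta|$ cells.

\emph{Covering.}
List $S$ so that each point is as far as possible from the set of its predecessors, and let $\ell(y)$ be that distance, with $\ell = \infty$ for the first point.
Then $\ell$ is non-increasing along the list, and:
(i) distinct $y, y' \in S$ satisfy $\|y - y'\| \ge \min(\ell(y), \ell(y'))$;
(ii) for $s > 0$, each point of $S$ is within $s$ of a point $y \in S$ with $\ell(y) \ge s$.
We sort the points $x \in K \setminus S$ into three classes, writing $r = r(x)$.

The first class consists of those with $r \ge \delta/10$.
It is covered by the cells of the first kind centered at a maximal $\delta/40$-separated subset, whose size is at most some $C_2$.

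The second class consists of those with $r < \delta/10$ for which some $y \in S \cap B(x, 10r)$ has $r/10 \le \ell(y) \le 20 r$.
Such a $y$ is in $K^\delta$. For a given $y$, the corresponding points $x$ lie in $B(y, 100 \ell(y))$ and have $r(x) \ge \ell(y)/20$.
They are covered by the cells of the first kind centered at a maximal $\ell(y)/80$-separated subset of them, whose size is bounded in terms of $\dim \cX$.

For any remaining $x$, every $y \in S \cap B(x, 10r)$ with $\ell(y) \ge r/10$ has $\ell(y) > 20r$, and by (i) there is at most one such $y$.
By (ii), the set $\Gamma = S \cap B(x, 9r)$ lies within $r/10$ of that point, so $\diam \Gamma \le r/5$.
All points of $\Gamma$ are then at distance between $r$ and $6r/5$ from $x$, and $\dist(\Gamma, S \setminus \Gamma) \ge 7r$.
Thus $\Gamma$ is a cluster contained in $K^\delta$, and $x$ lies in one of its cells.

Finally, the cover is made into a partition by passing to subsets.
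\end{proof}

In the next statement, $\bbF_2$ is the field with two elements, $[k] = \{1, \dots, k\}$, and $v_J = \sum_{i \in J} v_i$.

\begin{prp} \label{prp:count}
For each $N$ there is $c > 0$ with the following property.
Let $U_1, \dots, U_k$ be subsets of a finite set $U$, each of size at most $N$, and let $F : \bbF_2^U \to \bbR$ be any function.
Call $\omega \in \bbF_2^U$ \emph{unstable} if there are $I \subset [k]$ with $|I| \ge (1-c)k$ and vectors $v_i$ supported in $U_i$, $i \in I$, all of which may depend on $\omega$, such that
\[
F(\omega + v_J) < F(\omega), \quad \text{for all nonempty } J \subset I.
\]
Then the proportion of unstable points is at most $e^{-ck}$.
\end{prp}

The first step of the proof is a variant of the sunflower argument of \citet{ER60}. The second uses the triangular criterion for linear independence; see \citet{BF92}.

\begin{proof}
We claim that for each $\eps > 0$ there is $a = a(N,\eps) > 0$ such that one can always find $I_0 \subset [k]$ and $H \subset U$ with $|I_0| \ge ak$ and $|H| \le \eps |I_0|$, for which the sets $U_i \setminus H$, $i \in I_0$, are pairwise disjoint.
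For $N = 0$ take $a = 1$. For $N \ge 1$, let $a' = a(N-1, \eps/2)$ and $a = \min(a', \eps a'/(2N))$.
Take a maximal pairwise disjoint subfamily. If it has at least $ak$ members, we are done with $H = \emptyset$.
Otherwise its union $H_1$ has at most $\eps a' k/2$ elements and meets every nonempty $U_i$.
We then apply the case $(N-1, \eps/2)$ to the sets $U_i \setminus H_1$ and add $H_1$ to the resulting set $H$. This proves the claim.

Take $\eps = 2^{-N-2}$ and $c = a\eps/2$. Let $k_0 = |I_0|$ and $r = (1-2\eps) k_0$.
Call the sets $U_i \setminus H$, $i \in I_0$, blocks, and let $V$ be their union.
Fix all coordinates outside $V$. It is enough to bound the proportion of unstable points in the resulting subcube $\Omega \cong \bbF_2^V$.

For each unstable $\omega \in \Omega$, choose $I$ and $(v_i)$ as in the statement, and let
\[
W = \{ J \subset I \cap I_0 : v_J \text{ vanishes on } H \}.
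\]
Under symmetric difference, $W$ is a vector space over $\bbF_2$ of dimension at least $k_0 - ck - |H| \ge r$.
For $J \in W$ we have $\omega + v_J \in \Omega$. So we may define a linear form on the functions $\phi : \Omega \to \bbF_2$ by
\[
T_\omega(\phi) = \sum_{J \in W} \phi(\omega + v_J).
\]
This is the evaluation at $\omega$ plus evaluations at points where $F$ is strictly smaller.
The forms $T_\omega$ are therefore linearly independent: given a nonempty sum of them, choose a term $T_\omega$ with $F(\omega)$ largest, and the sum takes the value 1 on the indicator of $\omega$.

Suppose that $\phi$ depends on fewer than $r$ blocks.
Since $\dim W \ge r$, some nonempty $J_0 \in W$ contains none of their indices, and $v_{J_0}$ vanishes on these blocks.
The terms $J$ and $J \triangle J_0$ then cancel, and $T_\omega(\phi) = 0$.
The monomials $\xi \mapsto \prod_{j \in B} \xi_j$, $B \subset V$, form a basis of the functions on $\Omega$.
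It follows that the number of unstable points in $\Omega$ is at most the number of sets $B \subset V$ that meet at least $r$ blocks.
A uniformly random $B$ misses the blocks independently, each with probability at least $2^{-N} = 4\eps$.
By Chernoff's bound, the proportion of unstable points is at most
\[
\P\big(\Bin(k_0, 4\eps) \le 2\eps k_0\big) \le e^{-\eps k_0/2} \le e^{-ck}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
By Theorem~\ref{thm:main} and Proposition~\ref{prp:local}, we may assume that $p = 0$ and $P \not\ll Q$.
Then $\kappa_0 = \infty$, and \eqref{cgf} follows once we show that, for each $b > 0$,
\begin{equation} \label{goal}
\P(A \le b\tau) \le e^{-b\tau}, \quad \text{for all large } t.
\end{equation}
Choose a compact $K$ with $Q(K) = 0$ and $w = P(K) > 0$.
Draw $\tilde Y_1, \dots, \tilde Y_{2n}$ IID from $Q$ and, independently, a vector $\omega \in \{0,1\}^{2n}$ uniformly among those with $n$ ones.
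We take for the second sample the $\tilde Y_j$ with $\omega_j = 1$.
Let $S$ be the set of values of the $\tilde Y_j$. Almost surely it does not meet $K$.

\emph{Step 1: many couples of $X$'s share a cell.}
Fix $\eps > 0$ and let $M = \lceil \eps n \rceil$.
Since $Q(K) = 0$, there is $\delta > 0$ with $2 C_1 Q(K^\delta) \le \eps/2$.
By Proposition~\ref{prp:cells} and Hoeffding's inequality, $K$ has a partition into at most $M$ cells, except with probability exponentially small in $n$.
Fix $\tilde Y_1, \dots, \tilde Y_{2n}$ for which this is so.

Attach an independent uniform variable in $[0,1]$ to each $X$.
For each cell $C$, cut $C \times [0,1]$ into pieces of probability exactly $w/(2M)$ and a smaller remainder.
The remainders have total probability at most $w/2$, so there are at least $M$ pieces. Keep $M$ of them.
If we use a Poisson number of $X$'s, with mean $m/2$, then the number of pieces that receive at least two points is binomial, with mean asymptotic to
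\[
\frac M2 \Big(\frac{mw}{4M}\Big)^2 \sim \frac{w^2 \tau}{16 \eps}.
\]
The Poisson number exceeds $m$ with probability exponentially small in $m$.
Let $k = \lfloor w^2 \tau/(40\eps) \rfloor$.
By Chernoff's bound, outside an event of overall probability $e^{-k/4} + O(e^{-c'm})$, where $c' > 0$ may depend on $\eps$, there are $k$ disjoint couples $(x_i, x_i')$ of $X$'s such that $x_i$ and $x_i'$ lie in a common cell $C_i$.
We now fix the $X$'s as well, with this property. Only $\omega$ and the tie-breaking remain random.

\emph{Step 2: a small value of $A$ makes $\omega$ unstable.}
Let $U_i \subset [2n]$ contain one index for each point of $S_{C_i}$.
For $\xi \in \bbF_2^{2n}$, let $Z(\xi)$ consist of all the $X$'s and of the $\tilde Y_j$ with $\xi_j = 1$, and let $F(\xi)$ be the minimum length of a matching of $Z(\xi)$.
Observations with different indices count as different vertices.
Let $c$ be the constant of Proposition~\ref{prp:count}, which does not depend on $\eps$.

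Suppose that $2A + 1 \le ck$. At most $2A+1$ of the $X$'s are not matched with a $Y$.
So there is $I \subset [k]$, with $|I| \ge (1-c)k$, such that for $i \in I$ the points $x_i$ and $x_i'$ are matched with points $y_i$ and $y_i'$ of the second sample.
Among the points indexed by $U_i$, let $u_i$ be nearest to $y_i$ and $u_i'$ nearest to $y_i'$.
Let $v_i \in \bbF_2^{2n}$ be the sum of the two corresponding coordinate vectors.

Given a nonempty $J \subset I$, replace the edges $x_i y_i$ and $x_i' y_i'$ of $\cG$ with $x_i x_i'$, $u_i y_i$ and $u_i' y_i'$, for each $i \in J$.
The result is a multigraph, possibly with loops, and by \eqref{cell} its length is strictly less than $F(\omega)$.
If $t$ is even, its set of vertices of odd degree is $Z(\omega + v_J)$.
If $t$ is odd, that set is $Z(\omega + v_J) \triangle \{z\}$, where $z$ is the point left unmatched by $\cG$.
Any multigraph contains edge-disjoint paths that pair up its vertices of odd degree.
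By the triangle inequality, joining the ends of each path directly gives a perfect matching of these vertices that is no longer than the multigraph.
After dropping the pair that contains $z$, if there is one, we have a matching of $Z(\omega + v_J)$.
Hence $F(\omega + v_J) < F(\omega)$, and $\omega$ is unstable.

\emph{Step 3: counting.}
Let $U = \bigcup_i U_i$ and $l = |U|$, so that $l \le Nk \le n$ for large $t$.
By Proposition~\ref{prp:count}, each choice of the coordinates outside $U$ has at most $e^{-ck} 2^l$ unstable completions.
For a vector with $n$ ones, the number of ones outside $U$ takes at most $l+1$ values.
So at most $(l+1) \max_j \binom{2n-l}{j} \le (l+1) 2^{2n-l}/\sqrt n$ such choices are possible.
Since $\binom{2n}{n} \ge 2^{2n}/(2\sqrt n)$, the vector $\omega$ is unstable with probability at most $2(l+1) e^{-ck}$.
Altogether,
\[
\P(2A + 1 \le ck) \le e^{-k/4} + 2(Nk+1) e^{-ck} + O(e^{-c'm}).
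\]
Recall that $k = \lfloor w^2\tau/(40\eps) \rfloor$, that $\liminf \tau > 0$, and that $m/\tau \to \infty$.
Choosing $\eps$ small enough gives \eqref{goal}.
\end{proof}

\begin{rem}
Step 2 relies on the cost being the distance itself. For other costs and for greedy matchings, we leave open the case where $p = 0$ and $P \not\ll Q$.
\end{rem}

\section{Error exponent and range of consistency} \label{sec:consistency}

We use the following form of the G\"artner--Ellis theorem \citep[Theorem~2.3.6]{DZ98}.
If $\tau \to \infty$ and \eqref{cgf} holds with $\Lambda_p$ finite and differentiable on $\bbR$, then $A/\tau$ satisfies the large deviation principle with speed $\tau$ and rate function
\[
\Lambda_p^*(x) = \sup_{\theta \in \bbR} \{\theta x - \Lambda_p(\theta)\}.
\]

\begin{cor} \label{cor:exponent}
Under the conditions of Theorem~\ref{thm:main} or of Theorem~\ref{thm:singular}, the following hold.
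\begin{enumerate}
\item[(a)] If $\tau \to \tau_0 < \infty$ and $\kappa_0 < \infty$, then $A$ is asymptotically Poisson with mean $\kappa_0 \tau_0$.
\item[(b)] If $\tau \to \infty$, then $A/\tau \to \kappa_p$ in probability, and almost surely if $\tau/\log t \to \infty$. When $\kappa_p < \infty$, $A/\tau$ satisfies the large deviation principle with speed $\tau$ and rate function $\Lambda_p^*$.
\item[(c)] If $\tau \to \infty$ and $P \ne Q$, then
\[
-\frac1\tau \log \beta \to \Lambda_p^*(1) \in (0, \infty].
\]
For $p = 0$ the limit is $\kappa_0 - 1 - \log \kappa_0$, understood as $\infty$ when $\kappa_0 = \infty$.
\end{enumerate}
\end{cor}

When $p > 0$, part (b) and \eqref{chiA} give $\chi/t \to 2p - 2p^2 \kappa_p = \int 2pqfg/(pf+qg)$ almost surely, which is the limit found by \citet{AP16}.

\begin{proof}
Part (a) is the convergence of moment generating functions in \eqref{cgf}.
If $\kappa_p = \infty$, then \eqref{cgf} at $\theta = -1$ and Markov's inequality give $\tau^{-1} \log \P(A \le b\tau) \to -\infty$ for every $b$.

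Suppose that $\kappa_p < \infty$. We check that $\Lambda_p$ is differentiable, with $\Lambda_p'(0) = \kappa_p$. This is clear for $p = 0$.
For $p > 0$, the function $\Lambda_p$ is convex, being a limit of convex functions.
At each $\theta_0$ it is touched from above by the smooth function $2p^{-2}(\Psi(\cdot, s_0) - ps_0)$, where $s_0$ is a minimizer at $\theta_0$. So it is differentiable.
At $\theta_0 = 0$ we have $s_0 = 0$, and $2p^{-2} \partial_\theta \Psi(0,0) = \kappa_p$.
The large deviation principle follows, and $\Lambda_p^*$ vanishes only at $\kappa_p$.
With the Borel--Cantelli lemma, this proves (b) in both cases.

Under the null hypothesis, $A/\tau \to 1$ in probability by (b).
In view of \eqref{chiA}, for each $\eps > 0$ and all large $t$,
\begin{equation} \label{sandwich}
\P(A < (1-\eps)\tau) \le \beta \le \P(A \le (1+\eps)\tau).
\end{equation}
This gives (c) when $\kappa_p = \infty$.
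Otherwise $\Lambda_p^*$ is non-increasing on $(-\infty, \kappa_p]$ and $\kappa_p > 1$, so it remains to check that $\Lambda_p^*$ is continuous at 1, as a function with values in $[0,\infty]$.
If $p = 0$, then $\Lambda_0^*(x) = x \log (x/\kappa_0) - x + \kappa_0$ for $x > 0$.
If $p > 0$ and $P, Q$ are mutually singular, then $\Lambda_p^* = \infty$ away from $1/p$.
In the remaining case, $P$ and $Q$ both dominate a measure of mass $w > 0$, so $\P(A = 0) \ge w^t \P_0(A = 0) \ge (w/2)^t$.
Then $\Lambda_p$ is bounded below, that is, $\Lambda_p^*(0) < \infty$. The convex function $\Lambda_p^*$ is thus finite on $[0, \kappa_p]$, and continuous at 1.
\end{proof}

\begin{thm} \label{thm:iff}
The crossmatch test at level $\alpha \in (0,1)$ has power tending to one against every pair $P \ne Q$ of Borel probability measures on $\cX$ if and only if
\begin{enumerate}
\item[(a)] $m/\sqrt n \to \infty$, when $\dim \cX < \infty$;
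\item[(b)] $\liminf m/n > 0$, when $\dim \cX = \infty$.
\end{enumerate}
\end{thm}

For (b) we use the theorem of \citet{D61}: if $\dim \cX = \infty$, then for every $D$ and $\eps > 0$ there is a linear map from Euclidean $\bbR^D$ into $\cX$ that multiplies each norm by a factor in $[1, 1+\eps]$.
Our multiscale construction is in the spirit of the examples in which nearest neighbor classification fails in infinite dimension \citep{CG06}.

\begin{proof}
\emph{Sufficiency.}
Either condition implies $\tau \to \infty$.
Every subsequence has a further subsequence along which $m/t$ converges, and the limit is positive in case (b).
Along it, $\beta \to 0$ by Corollary~\ref{cor:exponent}(c).

\emph{Necessity of $m/\sqrt n \to \infty$, in any dimension.}
If this fails, pass to a subsequence with $\tau \to \tau_0 < \infty$, so that $m/n \to 0$.
Take any $P \ne Q$ with $h = {\rm d}P/{\rm d}Q$ bounded.
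Then $\P(A = 0) \to e^{-\kappa_0 \tau_0}$, by Corollary~\ref{cor:exponent}(a) if $\tau_0 > 0$ and by Lemma~\ref{lem:schur} if $\tau_0 = 0$.
If $X_1$ had distribution $Q$, it would be unmatched with probability at most $1/(n+1)$, by exchangeability.
Hence $\P(\iota = 1) \le m \|h\|_\infty/(n+1) \to 0$.
So $\chi$ takes its largest possible value, $2m$, with probability tending to $e^{-\kappa_0\tau_0} > 0$, and then the test does not reject.

\emph{Necessity of $\liminf m/n > 0$, in infinite dimension.}
By the previous part, we may pass to a subsequence along which $m/n \to 0$ and $\tau \to \infty$.
We construct an alternative against which the power tends to zero along a further subsequence.

For $D \ge 2$ and $r > 0$, there are distinct points $a_1, \dots, a_D, b_1, \dots, b_D \in B(0,r)$ and $\gamma > 0$ such that
\begin{equation} \label{block}
\max_{i,j} \|a_i - b_j\| + \gamma \le \min_{i \ne j} \min\big(\|a_i - a_j\|, \|b_i - b_j\|\big).
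\end{equation}
Indeed, in Euclidean space take two regular simplices with $D$ unit vectors as vertices, centered at the origin and lying in orthogonal subspaces.
Distances are $\sqrt 2$ between the simplices and $\sqrt{2D/(D-1)}$ within them. Apply Dvoretzky's theorem and rescale.

We will choose such a configuration $(a_{k,i}, b_{k,i})$ for each $k \ge 1$, with parameters $D_k, r_k, \gamma_k$. We let $P$ and $Q$ be the distributions of
\[
X = \sum_{j \ge 1} a_{j, I_j}, \qquad Y = \sum_{j < L} a_{j, I_j} + b_{L, I_L}.
\]
Here $I_j$ is uniform on $[D_j]$, the \emph{depth} $L$ has $\P(L = k) = 2 \cdot 3^{-k}$, and these variables are independent.
Let $T_k^\circ$ be the set of possible values of $\sum_{j<k} a_{j,I_j}$, and let $T_k$ be its union with the set of possible values of $Y$ of depth less than $k$.
At stage $k$, the \emph{anchor} of an $X$, or of a $Y$ of depth at least $k$, is its partial sum in $T_k^\circ$. A $Y$ of smaller depth is its own anchor.
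These objects depend only on the stages before $k$.

At stage $k$, we first choose sample sizes $(m,n)$ in our subsequence, with $t \ge k$ and $\tau \ge k |T_k|^2$, for which the following event has probability at least $1 - 1/k$:
\begin{quote}
for each $z \in T_k^\circ$, among the $Y$'s with anchor $z$, those of depth $k$ outnumber those of greater depth by more than $m + |T_k|^2 + 1$.
\end{quote}
This is possible by the law of large numbers, because $\P(L = k) = 2\P(L > k)$ and $m = o(n)$.
We then take $D_k = k t^2$, so that the indices $I_k$ of the $t$ observations are all distinct with probability at least $1 - 1/k$.
Finally, we take $r_k$ so small that the points of $T_k$ are more than $10 r_k$ apart and, for $k \ge 2$, $r_k \le \min(r_{k-1}, \gamma_{k-1})/20$.
With these choices the series defining $X$ converges, and each observation is within $2r_k$ of its anchor.
By induction, the expressions that define the points of $T_k$ have distinct values.

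Consider the sample sizes of stage $k$, and suppose that both events above occur.
A pair with different anchors has length above $6r_k$, and a pair with a common anchor has length at most $4r_k$.
By the exchange argument of Proposition~\ref{prp:local}, at most $|T_k|^2$ pairs of $\cG$ have different anchors.
It follows that for each $z \in T_k^\circ$, some two $Y$'s of depth $k$ and anchor $z$ are matched together. They are of the form $z + b_{k,j}$ and $z + b_{k,j'}$ with $j \ne j'$.

Suppose that two $X$'s with anchor $z$ were also matched together.
They are within $2r_{k+1}$ of points $z + a_{k,i}$ and $z + a_{k,i'}$ with $i \ne i'$.
By \eqref{block}, replacing these two pairs with two mixed pairs would shorten $\cG$ by at least $2\gamma_k - 8 r_{k+1} > 0$, which is impossible.
So every pair of $X$'s in $\cG$ has different anchors.

We have shown that $A \le |T_k|^2 \le \tau/k$ with probability at least $1 - 2/k$.
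Along the chosen sample sizes, therefore, $A/\tau \to 0$ in probability.
In particular $P \ne Q$, and $\beta \to 1$ by \eqref{sandwich}.
\end{proof}

\end{document}
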